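\documentclass[leqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lema}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}{Question}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mb}[1]{\mathbf{#1}}

\title{Double disjointness from a weakly mixing system\\ implies disjointness of all orders}
\author{Claude}
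\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism $T$ is $k$-fold disjoint from $S$ if all $k$-fold self-joinings of $T$ are disjoint from $S$. The case $k=2$ is the double disjointness of Furstenberg, Peres and Weiss, which guarantees perfect filtering. We prove that double disjointness from a weakly mixing $S$ implies disjointness of all orders. In fact, it makes $T$ a multiplier of the class $S^\perp$. This describes the multipliers of $\A^\perp$ for every class $\A$ of weakly mixing automorphisms; such a description was known for classes closed under Cartesian squares. For an ergodic $S$ which is not weakly mixing, the only further obstruction comes from eigenvalues, and it occurs at every order: for each $k$ there is a weakly mixing $T$ that is $k$-fold but not $(k+1)$-fold disjoint from $S$. Finally, we characterize the ergodic multipliers of $S^\perp$ for an arbitrary ergodic $S$.
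\end{abstract}

\tableofcontents

\section{Background and main results}

Disjointness from a given system is not preserved by joinings. This paper compares two stronger notions, which come from different parts of the subject:
\begin{enumerate}[label=(\Alph*)]
\item double disjointness, from the filtering of stationary processes,
\item multipliers of disjointness, from the classification of measure-preserving systems.
\end{enumerate}
We first review (A) and (B) and formulate a question about each. Next, we state one technical result, answer both questions with its help, and list the standard facts that we need. Proofs and examples are in Section~\ref{se:proofs}. Two auxiliary constructions are postponed to the appendix.

\subsection{Double disjointness and perfect filtering}

Throughout, $T$, $S$ and $R$ are automorphisms of standard probability spaces $(X,\mu)$, $(Y,\nu)$ and $(Z,\rho)$. Ergodicity is assumed only where stated. A \textit{joining} of finitely or countably many automorphisms is an invariant measure on the product space with the given marginals. We write $J(T,S)$, $J(T,R,S)$, etc.\ for the sets of joinings, and we also regard a joining as an automorphism. A joining of $k$ copies of $T$ is a \textit{$k$-fold self-joining} of $T$. Following Furstenberg~\cite{Fu67}, $T$ and $S$ are \textit{disjoint}, $T\perp S$, if $J(T,S)=\{\mu\otimes\nu\}$. For $1\le k\le\infty$, let
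\[
\D_k(S):=\{T:\text{every $k$-fold self-joining of $T$ is disjoint from $S$}\}.
\]
These classes decrease with $k$, and $\D_\infty(S)=\bigcap_{k<\infty}\D_k(S)$. We apply the same terms to stationary processes, through the shifts that they generate.

Members of $\D_2(S)$ are called \textit{doubly disjoint} from $S$. Furstenberg, Peres and Weiss introduced this property in order to recover a process that switches between several sources.

\begin{theo}[\cite{FPW}]\label{th:fpw}
Let $\mb U=(U_n)_{n\in\Z}$ take values in a finite set $I$ and let $\mb X^{(i)}$, $i\in I$, be real processes with pairwise different one-dimensional distributions. Assume that all these processes are jointly stationary and that $\mb U$ is doubly disjoint from each $\mb X^{(i)}$. Then $\mb U$ is measurable with respect to $(X_n^{(U_n)})_{n\in\Z}$.
\end{theo}

They also showed that if $T$ and $S$ are non-trivial and $T\in\D_2(S)$, then $T$ has zero entropy and $S$ is ergodic. We will therefore consider only ergodic $S$.

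At the other end of the hierarchy, the class $\D_\infty(S)$ has a description in terms of factors. Let $\F(T)$ be the class of factors of countable self-joinings of $T$. By a theorem of Lema\'nczyk, Parreau and Thouvenot~\cite{LPT} (Lemma~\ref{le:lpt} below), $T\in\D_\infty(S)$ exactly when $S$ has no non-trivial factor in $\F(T)$. Disjointness of finite and of countable order is also discussed in the recent preprint~\cite[Section~4]{LCF}. It is proved there that a weakly mixing $T$ is $k$-fold disjoint from the rotation on $n$ points if and only if $T$ and $T^n$ have the same $k$-fold self-joinings.

In the basic example of double disjointness, $T$ has zero entropy and $S$ is a K-automorphism. Here the number of copies of $T$ is irrelevant, since zero entropy is preserved by joinings. One would like to know whether this reflects a general phenomenon.

\begin{Question}\label{Q1}
For which ergodic $S$ does double disjointness from $S$ imply triple disjointness, or disjointness of all orders?
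\end{Question}

\subsection{Multipliers of disjointness}

Given a class $\A$ of automorphisms, let $\A^\perp$ be the class of automorphisms disjoint from all members of $\A$. We write $S^\perp$ when $\A=\{S\}$. An automorphism $T$ is a \textit{multiplier} of $\A^\perp$ if every joining of $T$ with a member of $\A^\perp$ belongs to $\A^\perp$. The class of multipliers is denoted by $\M(\A^\perp)$. Adding copies of $T$ one at a time, we see that
\begin{equation}\label{eq:chain}
S^\perp=\D_1(S)\supset\D_2(S)\supset\D_3(S)\supset\dots\supset\D_\infty(S)\supset\M(S^\perp).
\end{equation}

Multipliers have been studied mainly for large classes $\A$: the weakly mixing systems~\cite{GW,Gl94,LP}, the ergodic systems~\cite{BGR} and the mixing systems~\cite{FMZ}. The general criterion available so far goes back to Lema\'nczyk and Parreau~\cite{LP}: $T$ is a multiplier of $S^\perp$ as soon as its $2$-fold self-joinings are disjoint from the \textbf{Cartesian square} $S\times S$. Berk, G\'orska and de la Rue state its consequence as follows.

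\begin{theo}[{\cite[Corollary 39]{BGR}}]\label{th:squares}
If $\A$ is closed under Cartesian squares, then $\M(\A^\perp)=\bigcap_{S\in\A}\D_2(S)$.
\end{theo}

The assumption on squares excludes, in general, classes consisting of a single system.

\begin{Question}\label{Q2}$~$
\begin{enumerate}[label=(\Alph*)]
\item\label{Q2a} Does Theorem~\ref{th:squares} hold for every class of weakly mixing automorphisms? Does double disjointness from a weakly mixing $S$ imply double disjointness from $S\times S$?
\item\label{Q2b} Which ergodic automorphisms are multipliers of $S^\perp$ when $S$ is merely ergodic?
\end{enumerate}
\end{Question}

We answer Questions~\ref{Q1} and~\ref{Q2} completely. To our knowledge, the case of a general weakly mixing $S$ had not been settled in either of them.

\subsection{Main technical result}

We regard the coordinates $x\in X$, $z\in Z$, $y\in Y$ of a joining as random variables. The group of eigenvalues of an ergodic $S$ is denoted by $e(S)$. The \textit{Kronecker factor} $\K$ of $S$ is the $\sigma$-algebra generated by the eigenfunctions. Recall that $L^2(\K)$ is spanned by the eigenfunctions and consists of the functions whose orbits are precompact in $L^2(\nu)$.

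\begin{theo}\label{main}
Let $S$ be ergodic and let $T$ be doubly disjoint from $S$. Let $R$ be any automorphism and let $\lambda\in J(T,R,S)$ be such that $z$ and $y$ are independent. Then, for every bounded measurable function $F$ on $X\times Z$,
\[
\E_\lambda\big(F(x,z)\mid y\big)\text{ is measurable with respect to }\K.
\]
In particular, if $S$ is weakly mixing, then the pair $(x,z)$ is independent of $y$.
\end{theo}

Note that $R$ need not be disjoint from $S$. For instance, we may take $R=S$.

\begin{rema}
The criterion of Lema\'nczyk and Parreau is obtained by gluing two copies of $\lambda$ over $Z$. This produces two independent copies of $y$, whence the Cartesian square. We use the pairs $(y,S^ny)$, $n\in\Z$, instead, so that only one copy of $S$ is involved. Self-joinings of this form are familiar from Ryzhikov's work on pairwise independent joinings~\cite{Ry}. The point here is that double disjointness turns them into an $S$-invariant pseudometric on $Y$.
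\end{rema}

\subsection{Consequences of the main technical result}

\subsubsection{Answer to Question~\ref{Q1}}

For a weakly mixing $S$, the chain~\eqref{eq:chain} is constant from its second term on.

\begin{coro}\label{co:wm}
Let $S$ be weakly mixing. For any $T$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{wa} $T$ is doubly disjoint from $S$;
\item\label{wb} every countable self-joining of $T$ is disjoint from $S$;
\item\label{wc} $T$ is a multiplier of $S^\perp$;
\item\label{wd} for every $R$ and every $\lambda\in J(T,R,S)$, if $z$ is independent of $y$, then so is $(x,z)$;
\item\label{we} $S$ has no non-trivial factor in $\F(T)$.
\end{enumerate}
Moreover, $\D_2(S)$ is closed under factors and countable joinings.
\end{coro}

\begin{rema}
The first inclusion in~\eqref{eq:chain} can be strict for a weakly mixing $S$ (cf.~\cite{FPW}). Let $S$ be generated by a non-constant binary process $\mb Y$ of zero entropy and let $T$ be generated by an independent sequence $\mb B$ of fair coin tosses. Then $T\perp S$, whereas $(\mb B,\mb B+\mb Y\bmod 2)$ is a self-joining of $T$ that determines $\mb Y$.
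\end{rema}

For a general $S$, only eigenvalues need to be checked beyond order two.

\begin{coro}\label{co:eig}
Let $S$ be ergodic and $2\le k\le\infty$. Then $T\in\D_k(S)$ if and only if $T\in\D_2(S)$ and no $k$-fold self-joining of $T$ has an eigenvalue in $e(S)\setminus\{1\}$.
\end{coro}

As soon as $S$ has one non-trivial eigenvalue, this obstruction can first appear at any prescribed order, and all inclusions in~\eqref{eq:chain} are strict.

\begin{theo}\label{th:strict}
Let $S$ be ergodic and not weakly mixing.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{sA} For every $1\le k<\infty$, there is a weakly mixing $T$ of zero entropy in $\D_k(S)\setminus\D_{k+1}(S)$.
\item\label{sB} There are weakly mixing $T,T'\in\D_\infty(S)$ that have a joining which is not disjoint from $S$. In particular, $\D_\infty(S)\neq\M(S^\perp)$.
\end{enumerate}
\end{theo}

Corollary~\ref{co:wm} and Theorem~\ref{th:strict} together give:

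\begin{coro}[answer to Question~\ref{Q1}]
For an ergodic $S$, the following are equivalent:
\begin{itemize}
\item $S$ is weakly mixing,
\item $\D_2(S)=\D_\infty(S)$,
\item $\D_k(S)=\D_{k+1}(S)$ for some $1\le k<\infty$,
\item $\D_\infty(S)=\M(S^\perp)$.
\end{itemize}
\end{coro}

\subsubsection{Answer to Question~\ref{Q2}}

\begin{coro}[positive answer to Question~\ref{Q2}\ref{Q2a}]\label{co:prod}$~$
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{pA} For every class $\A$ of weakly mixing automorphisms, $\M(\A^\perp)=\bigcap_{S\in\A}\D_2(S)$.
\item\label{pB} If $S_1,S_2,\dots$ are finitely or countably many weakly mixing automorphisms, then
\[
\D_2(S_1\times S_2\times\cdots)=\bigcap_i\D_2(S_i).
\]
\end{enumerate}
\end{coro}

In the presence of eigenvalues, one more condition is needed. Let $\T=\{c\in\mathbb C:|c|=1\}$ and let $H_c$ be the closed subgroup generated by $c\in\T$. For an automorphism $W$ and a measurable map $\psi$ with values in a compact metrizable group $H$, the corresponding \textit{$H$-extension} is
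\[
W_\psi(w,h)=(Ww,\psi(w)h),
\]
with Haar measure on the second coordinate. The base $W$ is allowed to be trivial. For a class $\A$ of ergodic automorphisms, put $e(\A):=\bigcup_{S\in\A}e(S)$.

\begin{theo}[answer to Question~\ref{Q2}\ref{Q2b}]\label{th:mult}
Let $\A$ be a class of ergodic automorphisms such that $e(\A)$ is a group, for example $\A=\{S\}$. An ergodic $T$ is a multiplier of $\A^\perp$ if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{m1} $T$ is doubly disjoint from every $S\in\A$, and
\item\label{m2} $\F(T)$ contains no ergodic $H_c$-extension with $c\in e(\A)\setminus\{1\}$.
\end{enumerate}
\end{theo}

\begin{rema}
Condition~\ref{m2} depends only on the orders of the eigenvalues. Suppose, for example, that $S$ has an eigenvalue of prime order $p$. Then no non-trivial weakly mixing $T$ is a multiplier of $S^\perp$, because $T^{\times p}$ is an ergodic $\Z/p\Z$-extension of its quotient by the cyclic permutation of coordinates.
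\end{rema}

\subsubsection{Back to filtering}

By the last assertion of Corollary~\ref{co:wm}, the hypothesis of Theorem~\ref{th:fpw} can be verified for each ingredient of the switching process separately.

\begin{coro}\label{co:filter}
Let $\mb X^{(i)}$, $i\in I$, be finitely many weakly mixing real processes with pairwise different one-dimensional distributions. Let $\mb V^{(1)},\mb V^{(2)},\dots$ be jointly stationary with them, and assume that each $\mb V^{(j)}$ is doubly disjoint from each $\mb X^{(i)}$. Then every $I$-valued stationary coding $\mb U$ of $(\mb V^{(1)},\mb V^{(2)},\dots)$ is measurable with respect to $(X_n^{(U_n)})_{n\in\Z}$.
\end{coro}

This fails for ergodic sources, see Example~\ref{ex:filter}.

\subsection{Tools from the theory of joinings}\label{se:tools}

Everything in this subsection is known; a general reference is~\cite{Gl}. Almost every ergodic component of a joining has the same marginal as the joining on each coordinate where this marginal is ergodic. A product of two ergodic automorphisms is ergodic if and only if they have no common eigenvalue other than $1$. Its eigenvalues are the products of their eigenvalues. If $S$ is ergodic and $c\in e(S)$, the corresponding eigenfunction is unique up to a scalar. We normalize it to take values in $H_c$ and denote it by $\chi_c$. Its distribution is the Haar measure of $H_c$.

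\begin{lema}\label{le:eig}
Let $S$ be ergodic and $c\in e(S)\setminus\{1\}$. If $c$ is an eigenvalue of $R$ (ergodic or not), then $R$ is not disjoint from $S$.
\end{lema}
\begin{proof}
Let $h\circ R=ch$ with $h\ne0$. As $|h|$ is invariant, we may assume that $|h|\le1$. Both $h$ and $\chi_c$ have mean zero, so $1+\operatorname{Re}\big(h(z)\overline{\chi_c(y)}\big)$ is the density of a joining with respect to $\rho\otimes\nu$. For at least one of $h$ and $ih$, this density is not constant.
\end{proof}

A measurable $\T$-valued function is a \textit{coboundary} for $W$ if it equals $(h\circ W)/h$ for some measurable $\T$-valued $h$. It is a \textit{quasi-coboundary} if it is a constant multiple of a coboundary.

\begin{lema}[\cite{Fu61,JP}, see also \cite{Gl}]\label{le:ext}
Let $W$ be ergodic and let $W_\psi$ be an extension by a compact abelian group $H$.
\begin{enumerate}[label=\textup{(\alph*)}]
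\item\label{ea} $W_\psi$ is ergodic if and only if $\theta\circ\psi$ is not a coboundary for any non-trivial character $\theta$ of $H$.
\item\label{eb} If $W$ is weakly mixing, then $W_\psi$ is weakly mixing if and only if $\theta\circ\psi$ is not a quasi-coboundary for any non-trivial character $\theta$.
\item\label{ec} If $W_\psi$ is ergodic, then the product of the base measure with Haar measure is the only $W_\psi$-invariant measure that projects onto the base measure.
\end{enumerate}
\end{lema}

\begin{lema}[cf.\ \cite{BGR}]\label{le:char}
The class $\M(\A^\perp)$ is closed under countable joinings and factors.
\end{lema}
\begin{proof}
Let $T_1,T_2,\ldots$ be multipliers and let $R\in\A^\perp$. By induction, every joining of $R,T_1,\dots,T_n$ is in $\A^\perp$, and independence passes to increasing unions of $\sigma$-algebras. As for factors, a joining of factors lifts to a joining of the full systems by the relatively independent extension.
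\end{proof}

\begin{lema}[\cite{LPT}]\label{le:lpt}
Every automorphism $W$ has a largest factor $\W$ belonging to $\F(T)$. This factor is invariant under every automorphism that commutes with $W$. For $\lambda\in J(T,W)$ and bounded $f$, the function $\E_\lambda(f(x)\mid w)$ is $\W$-measurable.
\end{lema}
\begin{proof}
By separability, the join of all factors lying in $\F(T)$ is the join of countably many of them, so it lies in $\F(T)$. Its invariance follows from maximality. Take copies $x_1,x_2,\dots$ of $x$ that are conditionally independent given $w$. Then $\frac1n\sum_{i\le n}f(x_i)\to\E_\lambda(f(x)\mid w)$. Hence the limit is measurable with respect to a common factor of $W$ and a countable self-joining of $T$.
\end{proof}

\section{Proofs and examples}\label{se:proofs}

\subsection{Proof of the main technical result (Theorem~\ref{main})}

We begin with a version of the known fact that a separable invariant pseudometric forces discrete spectrum (cf.~\cite{VZP}).

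\begin{lema}\label{le:metric}
Let $\mathcal H$ be a separable Hilbert space and let $\Phi\colon Y\to\mathcal H$ be bounded and measurable. Suppose that for each $n\in\Z$ there is a number $d(n)$ such that
\[
\|\Phi(S^ny)-\Phi(y)\|=d(n)\quad\text{for a.e. }y.
\]
Then $y\mapsto\langle\Phi(y),g\rangle$ is $\K$-measurable for every $g\in\mathcal H$.
\end{lema}
\begin{proof}
Fix $\varepsilon>0$. By separability, some ball of diameter $\varepsilon$ has a preimage $A$ under $\Phi$ with $\nu(A)>0$. Suppose that integers $n_1,\dots,n_N$ satisfy $d(n_i-n_j)>\varepsilon$ for all $i\ne j$. Since $\|\Phi(S^{n_i}y)-\Phi(S^{n_j}y)\|=d(n_i-n_j)$ a.e., the sets $S^{-n_i}A$ are pairwise disjoint modulo null sets. Thus $N\le1/\nu(A)$.

Take such a family with $N$ maximal. For each $n\in\Z$, there is then $i$ with $d(n-n_i)\le\varepsilon$. For $u=\langle\Phi(\cdot),g\rangle$, this gives $\|u\circ S^n-u\circ S^{n_i}\|_2\le\varepsilon\|g\|$. So the orbit of $u$ is totally bounded in $L^2(\nu)$.
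\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The marginal of $\lambda$ on $Z\times Y$ is $\rho\otimes\nu$. Let $\lambda_{z,y}$ be the conditional distribution of $x$ given $(z,y)$. Then
\begin{equation}\label{eq:dis}
\iint\lambda_{z,y}\,d\rho(z)\,d\nu(y)=\mu,\qquad T_*\lambda_{z,y}=\lambda_{Rz,Sy}\quad(\rho\otimes\nu)\text{-a.e.}
\end{equation}
Fix $n\in\Z$. The map $\Id\times S^n$ preserves $\rho\otimes\nu$ and commutes with $R\times S$. Therefore the family $(z,y)\mapsto\lambda_{z,S^ny}$ is defined almost everywhere, and it also satisfies~\eqref{eq:dis}. It follows that
\[
\xi_n:=\iint\lambda_{z,y}\otimes\lambda_{z,S^ny}\otimes\delta_y\,d\rho(z)\,d\nu(y)
\]
belongs to $J(T,T,S)$. Denote its coordinates by $(x,x',y)$. As $T$ is doubly disjoint from $S$, the pair $(x,x')$ is independent of $y$ under $\xi_n$.

Let $f$ be a bounded real measurable function on $X$. Define $\Phi\colon Y\to L^2(Z,\rho)$ by
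\[
\Phi(y)(z):=\int f\,d\lambda_{z,y}.
\]
This map is bounded and weakly measurable, hence measurable. For a.e.\ $y$,
\[
\langle\Phi(y),\Phi(S^ny)\rangle=\E_{\xi_n}\big(f(x)f(x')\mid y\big)=\E_{\xi_n}\big(f(x)f(x')\big)=:c_n.
\]
The case $n=0$ gives $\|\Phi(y)\|^2=c_0$ a.e. Hence, for every $n$,
\[
\|\Phi(S^ny)-\Phi(y)\|^2=2c_0-2c_n\quad\text{for a.e. }y,
\]
and Lemma~\ref{le:metric} applies. The conditional distribution of $z$ given $y$ is $\rho$. So, for every bounded real $g$ on $Z$, the function
\[
\E_\lambda\big(f(x)g(z)\mid y\big)=\langle\Phi(y),g\rangle
\]
is $\K$-measurable. Linear combinations of the functions $f(x)g(z)$ approximate $F(x,z)$ in $L^2(\lambda)$, which proves the theorem.
\end{proof}

\subsection{Self-joinings and products: proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{co:wm}]
The implication \ref{wa}$\Rightarrow$\ref{wd} is Theorem~\ref{main}. If $R\perp S$, then $z$ and $y$ are independent under every $\lambda\in J(T,R,S)$, so \ref{wd}$\Rightarrow$\ref{wc}. By~\eqref{eq:chain}, \ref{wc}$\Rightarrow$\ref{wb}$\Rightarrow$\ref{wa}.

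Systems with a non-trivial common factor are not disjoint, so \ref{wb}$\Rightarrow$\ref{we}. For the converse, let $T'$ be a countable self-joining of $T$. Then $\F(T')=\F(T)$, and Lemma~\ref{le:lpt} together with~\ref{we} gives $T'\perp S$. The last assertion follows from~\ref{wc} and Lemma~\ref{le:char}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:eig}]
Both conditions are necessary, the second one by Lemma~\ref{le:eig}. Assume that they hold. It suffices to show that $T\in\D_j(S)$ implies $T\in\D_{j+1}(S)$ whenever $2\le j<k$.

Let $\lambda$ be a joining of $j+1$ copies of $T$ with $S$, and write $\mb x=(x_1,\dots,x_{j+1})$. The first $j$ coordinates form a system $R$ which is independent of $y$. By Theorem~\ref{main}, $\E_\lambda(F(\mb x)\mid y)$ is $\K$-measurable for every bounded $F$.

Let $c\in e(S)\setminus\{1\}$. The function $\E_\lambda(\chi_c(y)\mid\mb x)$ is either zero or an eigenfunction, with eigenvalue $c$, of a $(j+1)$-fold self-joining of $T$. This self-joining is a factor of a $k$-fold one, so the function is zero. Thus $\E_\lambda(F(\mb x)\mid y)$ is orthogonal to every $\chi_c$ with $c\ne1$, and it must be constant.
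\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:prod}]
\ref{pA} A multiplier of $\A^\perp$ lies in $\A^\perp$, and therefore so do its $2$-fold self-joinings. Conversely, Corollary~\ref{co:wm} gives $\bigcap_{S\in\A}\D_2(S)=\bigcap_{S\in\A}\M(S^\perp)\subset\M(\A^\perp)$.

\ref{pB} One inclusion holds because disjointness passes to factors. For the other, let $T\in\bigcap_i\D_2(S_i)$ and let $T'$ be a $2$-fold self-joining of $T$. By Corollary~\ref{co:wm}, $T'\in\D_2(S_i)$ for each $i$. Consider a joining of $T'$ with $S_1\times S_2\times\cdots$, with coordinates $x',y_1,y_2,\dots$. For each $n$, the variable $z=(y_1,\dots,y_{n-1})$ is independent of $y_n$. By Corollary~\ref{co:wm}\ref{wd}, so is $(x',y_1,\dots,y_{n-1})$. Hence $x',y_1,y_2,\dots$ are jointly independent.
\end{proof}

\subsection{Multipliers: proof of Theorem~\ref{th:mult}}

\subsubsection{Necessity}

Let $T\in\M(\A^\perp)$. Then~\ref{m1} holds, and $\F(T)\subset\M(\A^\perp)$ by Lemma~\ref{le:char}. Suppose that $W_\psi\in\F(T)$ is an ergodic $H_c$-extension, where $c\in e(S)\setminus\{1\}$ and $S\in\A$. We claim that
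\begin{equation}\label{eq:twist}
W_{c\psi}\in\A^\perp.
\end{equation}
Since $W_\psi\perp S$, the product $W_\psi\times S$ is ergodic. The map $(w,h,y)\mapsto(w,h\chi_c(y),y)$ is an isomorphism from $W_\psi\times S$ onto $W_{c\psi}\times S$. So $W_{c\psi}\times S$ is ergodic, and every eigenvalue of $W_{c\psi}$ has the form $dc'$ with $d\in e(W_\psi)$ and $c'\in e(S)$.

Let $S'\in\A$ and suppose that such an eigenvalue $dc'$ lies in $e(S')$. Since $e(\A)$ is a group, $d\in e(\A)$. As $W_\psi\in\A^\perp$, Lemma~\ref{le:eig} gives $d=1$. Now $c'$ is a common eigenvalue of $W_{c\psi}$ and $S$, whence $c'=1$. Therefore $W_{c\psi}\times S'$ is ergodic. This system is an $H_c$-extension of $W\times S'$. Since $W\perp S'$, every joining of $W_{c\psi}$ and $S'$ projects onto the product measure in the base. By Lemma~\ref{le:ext}\ref{ec}, it is the product joining, and~\eqref{eq:twist} follows.

Finally, $(w,h,h')\mapsto(Ww,\psi(w)h,c\psi(w)h')$, with Haar measure on $H_c^2$, defines a joining of $W_\psi$ and $W_{c\psi}$. It has the eigenfunction $h'/h$, with eigenvalue $c$, so it is not disjoint from $S$. In view of~\eqref{eq:twist}, $W_\psi$ is not a multiplier, a contradiction.

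\subsubsection{Sufficiency}

Assume~\ref{m1} and~\ref{m2}. Let $S\in\A$, $R\perp S$ and $\lambda\in J(T,R,S)$. We have to show that $(x,z)$ is independent of $y$.

We first reduce to the ergodic case. Let $\lambda=\int\lambda^t\,dP(t)$ be the ergodic decomposition. Almost every $\lambda^t$ has marginals $\mu$ on $X$ and $\nu$ on $Y$. Let $\rho^t$ and $\eta^t$ be its marginals on $Z$ and on $Z\times Y$. For every measurable set $A$ of parameters, the measure
\[
\int_A\eta^t\,dP(t)+\int_{A^c}\rho^t\otimes\nu\,dP(t)
\]
is a joining of $R$ and $S$, so it equals $\rho\otimes\nu=\int\rho^t\otimes\nu\,dP(t)$. Since $A$ is arbitrary, $\eta^t=\rho^t\otimes\nu$ for a.e.\ $t$. It is enough to prove the independence under each such $\lambda^t$. From now on we therefore assume that $\lambda$ is ergodic and that $z,y$ are independent, and we no longer use $R\perp S$. In particular, $R$ and $R\times S$ are ergodic.

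Suppose that $(x,z)$ is not independent of $y$. Then, for some bounded $f$, the function $\varphi(z,y)=\E_\lambda(f(x)\mid z,y)$ is not a function of $z$ alone. By Theorem~\ref{main}, $\int\varphi(z,\cdot)g(z)\,d\rho(z)$ is $\K$-measurable for all bounded $g$, that is, $\varphi\in L^2(\rho)\otimes L^2(\K)$. Hence
\[
\varphi=\sum_{c\in e(S)}a_c\otimes\chi_c,
\]
with $a_c\neq0$ for some $c\ne1$. Fix such a $c$.

Let $\W$ be the largest factor of $R\times S$ in $\F(T)$. By Lemma~\ref{le:lpt}, $\varphi$ is $\W$-measurable and $\W$ is invariant under $\Id\times S$. By the mean ergodic theorem,
\[
a_c\otimes\chi_c=\lim_{N\to\infty}\frac1N\sum_{n<N}c^{-n}\,\varphi\circ(\Id\times S^n),
\]
so this function is $\W$-measurable. The same is then true of $(a_c\circ R^n)\otimes\chi_c$ for each $n\ge0$. By the ergodicity of $R$, at almost every point one of these functions is non-zero. Take the first such function and divide it by its modulus. This yields a $\W$-measurable function
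\[
u=b\otimes\chi_c\quad\text{with}\quad b\colon Z\to\T.
\]
We may assume that $b$ takes values in $H_c$. Indeed, if $c$ has finite order $q$, then $b^q=u^q$ is $\W$-measurable, and we divide $u$ by a Borel $q$-th root of $b^q$.

Let $\W_0$ be the factor formed by those sets in $\W$ which depend only on $z$. The function $u$ has the Haar distribution on $H_c$ and is independent of $z$. Moreover, $u\circ(R\times S)=\psi u$, where $\psi=c\,(b\circ R)/b$ is $H_c$-valued and $\W_0$-measurable. Thus $\W_0\vee\sigma(u)$ is an $H_c$-extension of $\W_0$. It is ergodic and contained in $\W$, which contradicts~\ref{m2}.\qed

\subsection{Examples: proof of Theorem~\ref{th:strict}}

Fix $c\in e(S)\setminus\{1\}$. We follow Rudolph's method~\cite{Ru} of building counterexamples over a system with minimal self-joinings. Recall that a weakly mixing $Q$ has \textit{minimal self-joinings of all orders} if each of its ergodic finite self-joinings has the following form: the coordinates split into classes, the classes are jointly independent, and within a class the coordinates are images of one another under fixed powers of $Q$. The next two lemmas are proved in Appendix~\ref{se:app}.

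\begin{lema}\label{le:base}
For every $S$, there is a non-trivial weakly mixing $Q$ of zero entropy, with minimal self-joinings of all orders, such that $Q^{\times r}\perp S$ for all $r\ge1$.
\end{lema}

Fix such a $Q$, acting on a space $V$. For $m\ge2$, put $\Z_m=\Z/m\Z$ and $\Omega=V\times\Z_m$. Define $\tau\colon\Omega\to\Omega$ by $\tau(v,i)=(v,i+1)$.

\begin{lema}\label{le:cocycle}
For every $m\ge2$, there are a weakly mixing extension $B(v,i)=(Qv,i+\sigma(v))$ and a measurable $\psi\colon\Omega\to\T$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} $\prod_{j\in\Z_m}\psi\circ\tau^j=1$,
\item\label{cb} for every non-constant integer vector $a=(a_j)_{j\in\Z_m}$, the function $\psi_a:=\prod_j(\psi\circ\tau^j)^{a_j}$ is not a quasi-coboundary for $B$.
\end{enumerate}
\end{lema}

\subsubsection{Part~\ref{sA}}

Apply Lemma~\ref{le:cocycle} with $m=k+1$ and choose $\gamma\in\T$ with $\gamma^m=c$. For a non-empty $J\subset\Z_m$, define an automorphism of $\Omega\times\T^J$ by
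\[
T_J\big(\omega,(u_j)_{j\in J}\big)=\big(B\omega,(\gamma\,\psi(\tau^j\omega)\,u_j)_{j\in J}\big).
\]
If $J\ne\Z_m$, a non-zero integer vector supported on $J$ is non-constant. By Lemma~\ref{le:cocycle}\ref{cb} and Lemma~\ref{le:ext}\ref{eb},
\begin{equation}\label{eq:TJ}
T_J\text{ is weakly mixing whenever }J\neq\Z_m.
\end{equation}
Our example is $T:=T_{\{0\}}$. It is weakly mixing. It has zero entropy, since compact group extensions do not increase entropy.

Since $\tau$ commutes with $B$, the map $(\omega,(u_j)_j)\mapsto((\tau^j\omega,u_j))_{j\in\Z_m}$ identifies $T_{\Z_m}$ with an $m$-fold self-joining of $T$. By Lemma~\ref{le:cocycle}\ref{ca}, $\prod_ju_j$ is an eigenfunction of $T_{\Z_m}$ with eigenvalue $\gamma^m=c$. So $T\notin\D_{k+1}(S)$, by Lemma~\ref{le:eig}.

It remains to prove that $T\in\D_k(S)$. Let $\xi$ be a joining of $k$ copies of $T$ with $S$. Denote its coordinates by $(\omega_l,u_l)$, $1\le l\le k$, and $y$, where $\omega_l=(v_l,i_l)$. We must show that $y$ is independent of the other coordinates. By the ergodic decomposition, we may assume that $\xi$ is ergodic. We make three reductions.
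\begin{itemize}
\item The law of $(v_1,\dots,v_k)$ is an ergodic self-joining of $Q$. Applying a power of $T$ to a single coordinate does not affect the claim. So we may assume that $\{1,\dots,k\}$ splits into $r$ classes, that $v_l=v^{(s)}$ for all $l$ in the $s$-th class, and that $v^{(1)},\dots,v^{(r)}$ are independent.
\item If $l,l'$ are in the same class, then $i_l-i_{l'}$ is invariant, hence constant. Choose one coordinate $\omega^{(s)}$ in the $s$-th class. Then $\omega_l=\tau^{j_l}\omega^{(s)}$ throughout this class, for some constants $j_l\in\Z_m$.
\item If $l,l'$ are in the same class and $j_l=j_{l'}$, then $u_l/u_{l'}$ is invariant, hence constant. One of these two coordinates is thus a function of the other, and we discard it.
\end{itemize}
Now $\xi$ is an invariant measure for
\[
T_{J_1}\times\dots\times T_{J_r}\times S,
\]
where $J_s$ is the set of values $j_l$ in the $s$-th class. We have $|J_s|\le k<m$. By~\eqref{eq:TJ}, this automorphism is ergodic with respect to the product measure. It is a torus extension of $B^{\times r}\times S$, which in turn is a $\Z_m^r$-extension of $Q^{\times r}\times S$. Since $Q^{\times r}\perp S$, the projection of $\xi$ onto $V^r\times Y$ is the product measure. Applying Lemma~\ref{le:ext}\ref{ec} twice, we conclude that $\xi$ is the product measure.\qed

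\subsubsection{Part~\ref{sB}}

By a theorem of Jones and Parry~\cite{JP}, every non-trivial weakly mixing automorphism has a weakly mixing $\T$-extension. Let $T=Q_\phi$ be such an extension of $Q$, and let $T'=Q_{c\phi}$. By Lemma~\ref{le:ext}\ref{eb}, $T'$ is weakly mixing too.

Take an ergodic joining of finitely many copies of $T$ with $S$. The first and the third reduction above turn it into an invariant measure for $T^{\times r}\times S$ that projects onto the product measure on $V^r\times Y$. By Lemma~\ref{le:ext}\ref{ec}, it is the product measure. Thus $T\in\D_\infty(S)$, and likewise $T'\in\D_\infty(S)$.

On the other hand, $(v,u,u')\mapsto(Qv,\phi(v)u,c\phi(v)u')$ defines a joining of $T$ and $T'$ with the eigenfunction $u'/u$, whose eigenvalue is $c$. By Lemma~\ref{le:eig}, this joining is not disjoint from $S$.\qed

\begin{exam}\label{ex:filter}
Let $S$ be the rotation on two points, let $c=-1$, and let $T,T'$ be as above. In $T\times S$, the coordinates $(v,u)$ generate a copy of $T$ and the coordinates $(v,u\chi_{-1}(y))$ generate a copy of $T'$. Each copy is doubly disjoint from $S$. Together, they determine the alternating $\{0,1\}$-valued process $\mb U$ generated by $S$. Put $X^{(0)}_n=U_n$ and $X^{(1)}_n=2(1-U_n)$. Both sources generate $S$, and their one-dimensional distributions differ. However, $X_n^{(U_n)}=0$ for all $n$. So weak mixing cannot be replaced by ergodicity in Corollary~\ref{co:filter}.
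\end{exam}

\appendix
\section{Two auxiliary constructions}\label{se:app}

\subsection{The base: proof of Lemma~\ref{le:base}}

For a sequence $\epsilon\in\{0,1\}^\N$, consider the following rank one automorphism. At stage $n$, the tower is cut into three columns, and one spacer is placed over the first or the second column, according to $\epsilon_n$. These Chacon-like maps are weakly mixing, have zero entropy and have minimal self-joinings of all orders~\cite{DRS}, \cite[Section~4]{GH}. Two of them are disjoint whenever their sequences differ at infinitely many places~\cite[Section~3]{GH}. We thus have an uncountable family $(Q_t)$ of pairwise disjoint maps with these properties.

If $Q_t$ is not disjoint from $S$, choose $\lambda_t\in J(Q_t,S)$ and a bounded real $f_t$ of mean zero such that $g_t:=\E_{\lambda_t}(f_t\mid y)\neq0$. Given two such indices $t\ne t'$, glue $\lambda_t$ and $\lambda_{t'}$ conditionally independently over $y$. Since $Q_t\perp Q_{t'}$, we obtain $\langle g_t,g_{t'}\rangle=\E(f_tf_{t'})=0$. By the separability of $L^2(\nu)$, there are only countably many such indices. Hence some $Q=Q_t$ is disjoint from $S$.

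Let $\lambda\in J(Q^{\times r},S)$, with coordinates $\mb v=(v_1,\dots,v_r)$ and $y$. Let $\mb v'$ be a copy of $\mb v$, conditionally independent of $\mb v$ given $y$. Each $v_l$ is independent of $y$. So $(\mb v,\mb v')$ is a $2r$-fold self-joining of $Q$ whose coordinates are pairwise independent. As $Q\times Q$ is ergodic, almost every ergodic component of this self-joining also has pairwise independent coordinates. By the minimality of self-joinings, it is the product measure. Thus $\mb v$ and $\mb v'$ are independent, and for every bounded real $F$,
\[
\|\E_\lambda(F(\mb v)\mid y)\|_2^2=\E\big(F(\mb v)F(\mb v')\big)=\big(\E F(\mb v)\big)^2.
\]
Therefore $\E_\lambda(F(\mb v)\mid y)$ is constant, and $Q^{\times r}\perp S$.\qed

\subsection{The cocycle: proof of Lemma~\ref{le:cocycle}}

Let $L=\{u\in\T^{\Z_m}:\prod_ju_j=1\}$. The character $u\mapsto\prod_ju_j^{a_j}$ is trivial on $L$ exactly when the vector $a$ is constant. Let $G$ be the compact group $\Z_m\times L$ with the multiplication
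\[
(s,t)\cdot(i,u)=\big(i+s,\ (t_{i+j}\,u_j)_{j\in\Z_m}\big).
\]
Its Haar measure is the product of the Haar measures of $\Z_m$ and $L$. Given a measurable map $(\sigma,t)\colon V\to G$, put $B(v,i)=(Qv,i+\sigma(v))$ and $\psi(v,i)=t_i(v)$. Then~\ref{ca} holds, and the corresponding $G$-extension of $Q$ is
\begin{equation}\label{eq:G}
(\omega,u)\mapsto\big(B\omega,(\psi(\tau^j\omega)u_j)_j\big)\quad\text{on }\Omega\times L.
\end{equation}

We first choose $(\sigma,t)$ so that~\eqref{eq:G} is ergodic and $B$ is weakly mixing. By a theorem of Zimmer~\cite{Zi}, an aperiodic ergodic automorphism has an ergodic extension by any compact metrizable group. Take an ergodic $G^m$-extension of $Q$. Its coordinates give $m$ ergodic $G$-extensions, with corresponding $\Z_m$-extensions $B_1,\dots,B_m$. These are conditionally independent over $Q$.

If $h$ is an eigenfunction of some $B_p$, with eigenvalue $d$, then $\prod_jh\circ\tau^j$ is an eigenfunction of $Q$ with eigenvalue $d^m$. Hence $d^m=1$. If no $B_p$ were weakly mixing, two of them would therefore share an eigenvalue $d\ne1$. By the ergodicity of the $G^m$-extension, the two eigenfunctions would be proportional. By conditional independence, they would then depend on $v$ only, contrary to the weak mixing of $Q$. So one of the coordinates provides the required $(\sigma,t)$.

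Now let $a$ be non-constant, and suppose that $\psi_a=d\,(h\circ B)/h$ with $d\in\T$. By~\ref{ca}, $\prod_l\psi_a\circ\tau^l=1$. Since $\tau$ commutes with $B$, this means that $\prod_lh\circ\tau^l$ is an eigenfunction of $B$ with eigenvalue $d^{-m}$. Thus $d^m=1$, and $\psi_{ma}=\psi_a^m$ is a coboundary. The vector $ma$ is non-constant. By Lemma~\ref{le:ext}\ref{ea}, this contradicts the ergodicity of~\eqref{eq:G}, and~\ref{cb} follows.\qed

\end{document}
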